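\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\lb}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\be}{\mathbf e}
\newcommand{\av}[1]{\langle v\rangle_{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Periodic H-J equations with a defect]{Convergence of discounted solutions for periodic Hamilton--Jacobi equations with an arbitrary local defect}
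\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 37J51, 49L25}
\keywords{Hamilton--Jacobi equations, vanishing discount, defects, state-constraint problems, Mather measures}

\begin{document}

\begin{abstract}
We consider the state-constraint problem for $H(x,Du,\lb u)=c(H)$ in an unbounded domain, where $H$ is convex in the momentum, and both $H$ and the domain are periodic outside a compact defect. We prove that the solutions converge locally uniformly as $\lb\to0^+$, in every dimension and for every defect, and we characterize the limit. In particular, this settles the selection problem for compactly supported perturbations of periodic Hamiltonians. Besides constraints against Mather measures, the characterization contains inequalities for round trips from the defect to infinity and back. We show that critical subsolutions and projected Mather measures alone do not determine the limit, and that no decay rate can replace compact support.
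\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be an unbounded domain and let $H(x,p,u)$ be a continuous Hamiltonian, convex in $p$ and increasing in $u$. Suppose that both are periodic except in a compact region, the \emph{defect}. We study the bounded viscosity solution $u_\lb$ of
\begin{equation}\label{eq:main}
\begin{cases}
H(x,Du,\lb u)\le c(H),& x\in\Om,\\
H(x,Du,\lb u)\ge c(H),& x\in\ol\Om,
\end{cases}
\end{equation}
where
\[
c(H):=\inf\{c\in\R\;|\;H(x,Du,0)\le c\text{ has a bounded subsolution in }\Om\}.
\]
The model case is
\begin{equation}\label{eq:model}
\lb u+H_0(x,Du)-V(x)=c(H)\quad\text{in }\R^n,\qquad H_0\text{ periodic in }x,\quad V\in C_c(\R^n).
\end{equation}
The critical equation
\begin{equation}\label{eq:crit}
\begin{cases}
H(x,Du,0)\le c(H),& x\in\Om,\\
H(x,Du,0)\ge c(H),& x\in\ol\Om,
\end{cases}
\end{equation}
usually has many solutions. The selection problem asks whether the whole family $u_\lb$ converges to one of them as $\lb\to0^+$, and to which one.

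The discounted approximation goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. On closed manifolds, Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved that it converges to the largest critical subsolution whose averages against Mather measures are nonpositive. Convexity cannot be dropped \cite{Zil}. The theorem was extended to boundary value problems in \cite{IMT}, to nonlinear dependence on $u$ in \cite{WYZ,CFZZ}, and to nonlinear state-constraint problems on variable bounded domains by Tu and Zhang \cite{TZ1}. All these proofs use that the occupation measures of optimal curves cannot lose mass. In $\R^n$, Ishii and Siconolfi \cite{IS} proved convergence under a condition that restores this tightness, and \cite{TZ2} treats the nonlinear case.

A periodic medium with a defect is the basic situation in which tightness fails; see \cite{ALB,HJMT} for its role in homogenization. Capuzzo Dolcetta and Davini \cite{CDD} solved the selection problem for \eqref{eq:model} when $n=1$. Their argument also applies in higher dimensions when the defect raises the critical value, since no mass escapes in that case. Recently Davini \cite{Dav} proved convergence in all dimensions for $V\le0$. He also treated $V\ge0$, under the restriction that the solution selected by the periodic problem has zero average against every periodic Mather measure. He points out that the general problem remains open even for $V\geq0$, and gives examples in which the natural formulas for the limit fail.

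Here we solve the problem for all defects. The main difficulty is that an optimal curve can travel to a distance of order $1/\lb$ and then come back to the defect. To compare two discount rates, we have to stretch such an excursion by a large factor at almost no cost, so that it still returns to exactly the same place. We prove a dichotomy. If the minimizing curves at infinity can wander sideways, then one can steer past the defect almost for free, and no stretching is needed. If they cannot, they stay in a strip, and a recurrence argument produces loops whose lattice displacements cancel exactly.

\subsection{Setting}
Let $1\le d\le n$ and $X=\R^d\times\T^{n-d}$, on which $\Z^d$ acts by translations. The case $d=n$ is that of a compact defect in $\R^n$. The case $d<n$ covers periodic line and plane defects. For $x,y\in X$ and $\be\in\R^d$, the expressions $|x|$, $x\cdot\be$ and $x-y$ refer to the $\R^d$-components, while $\dist$ is the flat distance of $X$. Fix a large $R_0$ and put $\cD=\{|x|\le R_0\}$. We assume the following.
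\begin{itemize}
\item[(C0)] $\Om,\Om_\sharp\subset X$ are nonempty, open and connected, with $C^1$ (possibly empty) boundaries. Moreover, $\Om_\sharp+\Z^d=\Om_\sharp$ and $\Om\setminus\cD=\Om_\sharp\setminus\cD$.
\item[(C1)] $H\in C(X\times\R^n\times\R)$ agrees for $x\notin\cD$ with a $\Z^d$-periodic Hamiltonian.
\item[(C2)] For each $u$, $H(x,p,u)$ is convex and superlinear in $p$, uniformly in $x$.
\item[(C3)] $H(x,p,u)-\kappa u$ is nondecreasing in $u$, for some $\kappa>0$.
\item[(C4)] The Lagrangian $L(x,\xi,u)=\sup_p\,(p\cdot\xi-H(x,p,u))$ satisfies
\[
L(x,\xi,u)=L(x,\xi,0)-\sigma(x,\xi)u+o(u)\quad\text{as }u\to0,
\]
uniformly for $x\in X$ and bounded $\xi$, with $\sigma$ continuous.
\end{itemize}
Conditions (C3) and (C4) are automatic for discounted Hamiltonians $u+H(x,p,0)$. Subsolutions and supersolutions are understood in the viscosity sense. A \emph{critical subsolution} is a subsolution of \eqref{eq:crit} in $\Om$, extended continuously to $\ol\Om$.

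\subsection{Main results}

\begin{thm}\label{thm:main}
Assume {\rm(C0)--(C4)}. Then \eqref{eq:main} has a unique bounded solution $u_\lb$ for each $\lb>0$. As $\lb\to0^+$, $u_\lb$ converges locally uniformly on $\ol\Om$ to a solution $u_0$ of \eqref{eq:crit}. Moreover,
\[
u_0=\sup\cE,
\]
where $\cE$ is the set of critical subsolutions described in Definition \ref{def:E}.
\end{thm}

Taking $\Om=X=\R^n$ and a linear discount, we obtain the following.

\begin{cor}
Let $H_0$ be continuous, $\Z^n$-periodic in $x$, and convex and superlinear in $p$. For every $n\ge1$ and every $V\in C_c(\R^n)$, the solutions of \eqref{eq:model} converge locally uniformly as $\lb\to0^+$.
\end{cor}

The next result explains why the selection principle has to be of a new kind.

\begin{thm}\label{thm:speed}
There are a smooth periodic Tonelli Hamiltonian $H_0$ on $\R^2$, a potential $0\le V\in C_c^\infty(\R^2)$, and smooth positive periodic functions $\alpha_a$, $a\ge1$, with the following properties.
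\begin{itemize}
\item[(i)] The Hamiltonians $(H_0-V)/\alpha_a$ and $H_0/\alpha_a$ have critical value $0$. Their critical subsolutions and their projected Mather measures, on the plane and on the torus respectively, do not depend on $a$.
\item[(ii)] The limit $u_0^a$ of the solutions of $\lb u+(H_0(x,Du)-V)/\alpha_a=0$ satisfies
\[
u_0^a(1,3)=0,\qquad u_0^a(1,0)=-\frac1{a+1}\Big(\frac a{2a+2}\Big)^a .
\]
\end{itemize}
\end{thm}

Finally, compactness of the defect cannot be relaxed to any decay condition.

\begin{thm}\label{thm:decay}
For every continuous $\omega:[0,\infty)\to(0,\infty)$ there are a continuous, periodic, convex and superlinear Hamiltonian $H_0$ on $\R$ and a continuous $V$ with $0\le V(x)\le\omega(|x|)$, such that the solutions of $\lb u+H_0(x,u')-V=0$ are uniformly bounded but $u_\lb(0)$ has no limit as $\lb\to0^+$.
\end{thm}

\begin{rmk}\quad
\begin{itemize}
\item[(i)] Theorem \ref{thm:main} needs no sign or smallness condition on the defect and no assumption on the minimizing dynamics. It includes exterior domains, and perforated domains in which finitely many holes are changed.
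\item[(ii)] By \cite{DFIZ}, the solution selected by the periodic problem in Theorem \ref{thm:speed} is also independent of $a$. Hence no formula that uses only this solution, the critical subsolutions and the projected Mather measures can give $u_0$, even up to a constant.
\item[(iii)] Splitting limit measures into a retained part and a periodic escaping part, as in Step 1 of Section \ref{sec:conv}, is due to Davini \cite{Dav}, following \cite{CDD}. We carry it out on the space of curves. The truncation of subsolutions in Section \ref{sec:var} also comes from these papers. The fact about difference sets in Lemma \ref{lem:loops} is classical \cite{Fur}.
\end{itemize}
\end{rmk}

\subsection{The selection principle}\label{ss:sel}
From now on we normalize $c(H)=0$. In Section \ref{sec:var} we fix a speed bound $M\geq1$ and a Lagrangian $\ell$, which agrees outside $\cD$ with a periodic Lagrangian $\ell_\sharp$. For a discounted Hamiltonian one can take $\ell(x,\xi)=L(x,-\xi,0)$. In general, $\ell$ also contains the time change that makes the discount rate $\sigma$ equal to one. We also fix a periodic solution $w$ of the ergodic problem for $\ell_\sharp$ on $\Om_\sharp$.

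A \emph{curve} is an $M$-Lipschitz map defined on an interval, and a \emph{ray} is a curve on $[0,\infty)$. For a critical subsolution $v$, the \emph{excess} of a curve $\gamma:[s,t]\to\ol\Om$ is
\[
E_v(\gamma)=\int_s^t\ell(\gamma,\dot\gamma)+v(\gamma(t))-v(\gamma(s))\ \ge0 .
\]
The periodic excess $E_\sharp(\gamma)\ge0$ of a curve in $\ol\Om_\sharp$ is defined in the same way from $\ell_\sharp$ and $w$.

\begin{defn}[Mather measures]
Let $\cM$ be the set of shift-invariant probability measures $m$ on curves $\eta:\R\to\ol\Om$ such that $\int\!\int_0^1\ell(\eta,\dot\eta)\,dt\,dm=0$. Let $\cK$ be the compact, possibly empty, space of curves $\R\to\ol\Om_\sharp/\Z^d$ with zero periodic excess on every interval. Let $\cM_\infty$ be the set of ergodic shift-invariant probability measures on $\cK$.
\end{defn}

For $\mu\in\cM_\infty$, a \emph{$\mu$-curve} is a lift to $X$ of an element of $\supp\mu$, and a \emph{$\mu$-arc} is its restriction to a compact interval. Let $K_\mu\subset\ol\Om_\sharp$ be the union of all $\mu$-curves. We set
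\[
\rho_\mu=\int(\eta(1)-\eta(0))\,d\mu\in\R^d,\qquad w_\mu=\int w(\eta(0))\,d\mu,\qquad \av\mu(z)=v(z)-w(z)+w_\mu .
\]
The last quantity plays the role of the $\mu$-average of the nonperiodic function $v$, seen from $z\in K_\mu$. We say that $\mu$ is \emph{confined} to a line $\R\be\subset\R^d$ if the displacements of all $\mu$-arcs lie within a bounded distance of $\R\be$. This implies $\rho_\mu\in\R\be$.

A sequence of nonzero numbers $r_1,\dots,r_Q$ is a \emph{round trip} if the partial sums of $\sgn r_q$ are nonnegative and their total is zero. For $h>0$ and numbers $b_q,g_q$, put
\[
s_q=\sum_{p\le q}\frac h{|r_p|},\qquad
\Phi_h\big((r_q),(b_q),(g_q)\big)=\sum_{q=1}^Q(e^{-s_{q-1}}-e^{-s_q})(b_q-g_q)+e^{-s_Q}b_Q .
\]

\begin{defn}\label{def:E}
The set $\cE$ consists of the bounded critical subsolutions $v$ satisfying the four conditions below.
\begin{itemize}
\item[(S1)] $\int v(\eta(0))\,dm\le0$ for all $m\in\cM$.
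\item[(S2)] Let $\nu\in\cM_\infty$. Then $\av\nu(z)\le o(1)$ for $z\in K_\nu$ with $z\cdot\rho_\nu\ge-\frac12|z||\rho_\nu|$.
\item[(S3)] Let $\mu,\nu\in\cM_\infty$, with $\rho_\nu\ne0$ and $\mu$ not confined to $\R\rho_\nu$. Then $\av\nu(z)\le E_v(\gamma)+o(1)$ for curves $\gamma$ in $\ol\Om$ from $K_\mu$ to a point $z\in K_\nu$.
\item[(S4)] Let $h>0$ and $|\be|=1$. Let $\mu_1,\dots,\mu_Q\in\cM_\infty$ be confined to $\R\be$, with $\rho_{\mu_q}=r_q\be$ for a round trip $(r_q)$. Then
\[
\Phi_h\big((r_q),\ (E_v(\gamma|_{[t_1,t_q]})),\ (\av{\mu_q}(z_q))\big)\ge-o(1)
\]
for $t_1\le\dots\le t_Q$ and curves $\gamma:[t_1,t_Q]\to\ol\Om$ such that $z_q:=\gamma(t_q)\in K_{\mu_q}$ and $z_q\cdot\be\ge0$.
\end{itemize}
Here $o(1)\to0$ as $|z|\to\infty$ in (S2), and as $\min|\gamma|\to\infty$ in (S3) and (S4). The measures and $h$ are kept fixed, and the convergence is uniform in the points, times and curves.
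\end{defn}

The four conditions correspond to four ways of spending a time of order $1/\lb$: staying near the defect, staying away from it, steering past it, and going out and back in steps of length $h/\lb$.

\subsection{Organization of the paper}
Section \ref{sec:var} contains the variational formula, the a priori bounds and the reduction to a linear discount. In Section \ref{sec:lim} we show that every limit point satisfies (S1)--(S4). Section \ref{sec:conv} proves that these constraints suffice, which gives Theorem \ref{thm:main}. Theorems \ref{thm:speed} and \ref{thm:decay} are proved in Section \ref{sec:ex}. Two technical lemmas are proved in the Appendix.

\section{Variational principle and a priori bounds}\label{sec:var}

We first replace $H$ by a discounted Hamiltonian. Choose $P$ so that $H(x,p,-1)\ge1+\sup|H(\cdot,0,0)|$ for $|p|\ge P$. Choose $N$ so that $H(x,p,u)=\max_{|\xi|\le N}(p\cdot\xi-L(x,\xi,u))$ for $|p|\le P$ and $|u|\le1$. By (C3), $\sigma\ge\kappa$. Define
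\[
F_0(x,p)=\max_{|\xi|\le N}\frac{p\cdot\xi-L(x,\xi,0)}{\sigma(x,\xi)}+\big((|p|-P)^+\big)^2,\qquad
\ell(x,\xi)=\sup_p\big(-p\cdot\xi-F_0(x,p)\big),
\]
and, for a large $M$,
\begin{equation}\label{eq:F}
F(x,p)=\max_{|\xi|\le M}\big(-p\cdot\xi-\ell(x,\xi)\big).
\end{equation}
Then $F=F_0$ on a large ball of momenta. By convexity, $H(x,p,u)$ and $u+F(x,p)$ both exceed a positive constant when $|p|\ge P$ and $|u|$ is small. By (C4),
\begin{equation}\label{eq:HF}
H(x,p,u)=\tilde\sigma(x,p,u)\big(u+F(x,p)\big)+o(u)\quad\text{for }|p|\le P,\qquad\kappa\le\tilde\sigma\le C.
\end{equation}
So $F$ has critical value $0$ and the same critical subsolutions as $H$. Only these properties of $F$ will be used. Consider
\begin{equation}\label{eq:lin}
\lb\vartheta+F(x,D\vartheta)\le0\ \text{ in }\Om,\qquad \lb\vartheta+F(x,D\vartheta)\ge0\ \text{ on }\ol\Om .
\end{equation}

By (C0), two points of $\ol\Om$ at a small distance $\delta$ are joined in $\ol\Om$ by a unit speed curve of length at most $2\delta$. The same holds in $\ol\Om_\sharp$. We call such a curve a \emph{short join}; its excess is at most $C\delta$. Short joins show that the value function below is Lipschitz, uniformly in $\lb$. Condition (C0) also gives Soner's uniform interior cone condition. Hence \cite[Theorems 2.1 and 2.2]{Son} and the direct method yield the following.

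\begin{prop}\label{prop:soner}
Let $F$ have the form \eqref{eq:F}, with $\ell$ bounded and uniformly continuous on $X\times\{|\xi|\le M\}$ and convex in $\xi$. Then a bounded uniformly continuous subsolution of \eqref{eq:lin} lies below any such supersolution. The unique bounded solution is
\[
\vartheta_\lb(x)=\min\Big\{\int_0^\infty e^{-\lb t}\ell(\gamma,\dot\gamma)\,dt\ \Big|\ \gamma\text{ is a ray in }\ol\Om,\ \gamma(0)=x\Big\}.
\]
\end{prop}

We use three further standard facts; see \cite{CDL,Mit,DFIZ}.
\begin{itemize}
\item Subsolutions are the same as Lipschitz a.e. subsolutions, so they are stable under maxima and minima.
\item If $F(x,Dv)\le a$ in $\Om$, then $v(\gamma(s))-v(\gamma(t))\le\int_s^t(\ell(\gamma,\dot\gamma)+a)$ along every curve in $\ol\Om$.
\item The ergodic approximation on the compact set $\ol\Om_\sharp/\Z^d$ gives a constant $c_\sharp$ and a periodic Lipschitz solution $w$ of the state-constraint problem for $\ell_\sharp$ at level $c_\sharp$. We have $E_\sharp(\gamma|_{[0,T]})\ge-c_\sharp T$ for all curves in $\ol\Om_\sharp$. From each point starts a \emph{calibrated} ray, along which equality holds; it is a limit of optimal rays.
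\end{itemize}
We extend $w$ to a periodic Lipschitz function on $X$. For $\gamma:[0,T]\to\ol\Om\setminus\cD$, dynamic programming and integration by parts give
\begin{equation}\label{eq:dpp}
(\vartheta_\lb-w)(\gamma(0))\le\int_0^Te^{-\lb t}\big(dE_\sharp(\gamma|_{[0,t]})-\lb w(\gamma(t))\,dt\big)+e^{-\lb T}(\vartheta_\lb-w)(\gamma(T)),
\end{equation}
with equality along optimal rays. The case $T=\infty$ is allowed, without the last term. For such a curve with $T<\infty$ and a critical subsolution $v$,
\begin{equation}\label{eq:EE}
E_v(\gamma)=E_\sharp(\gamma)+(v-w)(\gamma(T))-(v-w)(\gamma(0)).
\end{equation}

\begin{prop}[Boundedness]\label{prop:bound}
We have $c_\sharp\le0$, and there is a bounded critical subsolution $v_0\le0$. For small $\lb$, the family $\vartheta_\lb$ is bounded below by $v_0$ and is locally bounded above. If $c_\sharp=0$, it is uniformly bounded.
\end{prop}

\begin{proof}
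Translate an arc of duration $T$ of a calibrated ray away from $\cD$. Its action is $-c_\sharp T+O(1)$. A bounded subsolution at any level $a>0$ shows that this action is at least $-aT-O(1)$. Hence $c_\sharp\le0$.

Normalized subsolutions at levels $a\downarrow0$ accumulate at a critical subsolution $v$. For large $K$, the function $\max\{w-K,\min\{v,w+K\}\}$ equals $v$ near $\cD$, so it is a bounded critical subsolution. Subtracting a constant gives $v_0$, and $v_0\le\vartheta_\lb$ by comparison.

Let $\cD'=\ol\Om\cap\{|x|\le R_0+1\}$. Suppose first that $c_\sharp<0$. Following an optimal ray until it enters $\cD'$, we get from \eqref{eq:dpp}
\[
\vartheta_\lb\ge\min\Big\{\min_{\cD'}\vartheta_\lb,\ |c_\sharp|/\lb\Big\}-2\|w\|_\infty .
\]
We also have $\inf\vartheta_\lb\le0$, since otherwise $\vartheta_\lb$ would be a bounded subsolution at a negative level. Thus $\min_{\cD'}\vartheta_\lb\le2\|w\|_\infty$ for small $\lb$. The local bound follows because $\Om$ is connected and the family is equi-Lipschitz.

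Suppose now that $c_\sharp=0$. Then some calibrated ray avoids $\cD$. Indeed, a bounded calibrated ray can be translated away from $\cD$. An unbounded one contains arbitrarily long arcs in $\{|x|\ge R_0+1\}$ that start in a fixed compact set, and we take a limit of these. By \eqref{eq:dpp}, $\vartheta_\lb\le2\|w\|_\infty$ at the initial point of this ray, so $\vartheta_\lb\le C$ on $\cD'$. From any other point, follow a calibrated ray until it enters $\cD'$, if it ever does, and use \eqref{eq:dpp} again.
\end{proof}

The next lemma, proved in the Appendix, reduces Theorem \ref{thm:main} to the study of $\vartheta_\lb$.

\begin{lem}\label{lem:red}
Problem \eqref{eq:main} has a unique bounded solution $u_\lb$, and $u_\lb-\vartheta_\lb\to0$ locally uniformly on $\ol\Om$.
\end{lem}

\begin{lem}[Connectors]\label{lem:conn}
For $\mu\in\cM_\infty$ and $\eps>0$ there is $T$ with the following property. For all $y,z\in K_\mu$, some curve in $\ol\Om_\sharp$ of duration at most $T$ and periodic excess at most $\eps$ leads from $y$ to a point of $z+\Z^d$.
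\end{lem}

\begin{proof}
Let $\delta>0$. By ergodicity there are a $\mu$-curve $\eta$ and times $0<T_1<T_2$ such that $\eta([0,T_1])+\Z^d$ and $\eta([T_1,T_2])+\Z^d$ are both $\delta$-dense in $K_\mu$. A translate of an arc of $\eta|_{[0,T_2]}$, completed by two short joins, leads from $y$ to $z+\Z^d$ with excess at most $C\delta$.
\end{proof}

We call these curves \emph{$\eps$-connectors}. Whenever we concatenate curves, we translate each one by the element of $\Z^d$ that makes it start where the preceding one ends.

\section{Constraints satisfied by the limit points}\label{sec:lim}

\begin{prop}\label{prop:nec}
If $\vartheta_\lb\to v$ locally uniformly along a sequence $\lb\to0^+$, then $v$ satisfies {\rm(S1)--(S4)}.
\end{prop}

The proof of (S4) uses the following lemma. Its point is that one lattice vector serves for all the measures.

\begin{lem}[Common loops]\label{lem:loops}
Let $\mu_1,\dots,\mu_Q\in\cM_\infty$ be confined to $\R\be$, with $|\be|=1$ and $\rho_{\mu_q}=r_q\be\ne0$. Let $\zeta_q\in K_{\mu_q}$ and $h,\delta>0$. There is $C_1$ such that, for all small $\lb$, we can find $k_\lb\in\Z^d$ with $|k_\lb-h\be/\lb|\le C_1$ and $\mu_q$-arcs $\eta_q^\lb:[0,T^\lb_q]\to X$ with these properties:
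\begin{itemize}
\item[(i)] $\eta_q^\lb$ starts within $\delta$ of $\zeta_q$ and ends within $\delta$ of $\zeta_q+(\sgn r_q)k_\lb$;
\item[(ii)] its $\R^d$-component stays within $C_1$ of the segment joining its end points;
\item[(iii)] $\lb T_q^\lb\to h/|r_q|$ and $\lb\int_0^{T_q^\lb}e^{-\lb t}\big(w(\eta^\lb_q)-w_{\mu_q}\big)dt\to0$ as $\lb\to0^+$.
\end{itemize}
\end{lem}

\begin{proof}
By the theorems of Birkhoff and Egorov, there is a set $V_q\subset\supp\mu_q$ of positive measure on which $\eta(0)$ lies within $\delta$ of $\zeta_q$ modulo $\Z^d$, and on which
\begin{equation}\label{eq:egorov}
\frac1t\int_0^tw(\eta)\to w_{\mu_q},\qquad\frac{\eta(t)-\eta(0)}t\to r_q\be\qquad\text{uniformly as }t\to\pm\infty .
\end{equation}
Take a $\mu_q$-curve $\eta_q$ whose shifts visit $V_q$ on a set of times $\mathcal T_q$ of positive density. Put
\[
\Lambda_q=\{k\in\Z^d\;|\;\dist(\eta_q(t),\zeta_q+k)\le\delta\text{ for some }t\in\mathcal T_q\}.
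\]
By \eqref{eq:egorov}, the times that give the same $k$ form a set of uniformly bounded diameter. Hence, for some $c>0$ and all large $R$, $\Lambda_q$ has at least $cR$ points in the ball of radius $R$. By confinement, $\Lambda_q$ lies in a bounded neighborhood of $\R\be$.

Let $\Sigma$ be the set of lattice points within $\sqrt d$ of $\R\be$. Then $\Lambda_q+\Sigma$ has $O(R)$ points in the ball of radius $R$. So there is no infinite family of pairwise disjoint translates $\Lambda_q+k$ with $k\in\Sigma$. In other words, every infinite subset of $\Sigma$ contains two distinct points whose difference lies in $\Lambda_q-\Lambda_q$. The symmetric set
\[
\Delta=\bigcap_{q=1}^Q(\Lambda_q-\Lambda_q)\ni0
\]
has the same property. Otherwise we could color each pair of an infinite set by an index $q$ for which the property fails, and apply Ramsey's theorem. Therefore a maximal set $\Sigma_0\subset\Sigma$ with no nonzero difference in $\Delta$ is finite, and $\Sigma\subset\Sigma_0+\Delta$. It follows that there is $k_\lb\in\Delta$ at bounded distance from $h\be/\lb$.

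Write $(\sgn r_q)k_\lb=k''-k'$ with $k',k''\in\Lambda_q$, and let $t',t''\in\mathcal T_q$ be the corresponding times. Then $|t''-t'|\to\infty$, and \eqref{eq:egorov} gives $\lb(t''-t')\to h/|r_q|$. Take $\eta_q^\lb=\eta_q(t'+\cdot)-k'$ on $[0,t''-t']$. Property (i) is clear, and (iii) follows from \eqref{eq:egorov} at $t'$. Applying \eqref{eq:egorov} forward from $t'$ and backward from $t''$ bounds the overshoot in the direction $\be$ at both ends. Together with confinement, this gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
For $m\in\cM$, integrate the inequality $\vartheta_\lb(\eta(0))\le\int_0^\infty e^{-\lb t}\ell(\eta,\dot\eta)\,dt$. By invariance, $\int\vartheta_\lb(\eta(0))\,dm\le0$, and Fatou's lemma gives (S1).

If $c_\sharp<0$, then $\cM_\infty=\emptyset$ and we are done. So let $c_\sharp=0$; then $\vartheta_\lb$ is uniformly bounded. Call a $\nu$-curve \emph{generic} if its time averages of $w$ and of the velocity tend to $w_\nu$ and $\rho_\nu$ in both time directions. If a ray $\Gamma$ in $\ol\Om\setminus\cD$ eventually follows a generic $\nu$-curve, then \eqref{eq:dpp} gives in the limit
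\begin{equation}\label{eq:escape}
(v-w)(\Gamma(0))+w_\nu\le E_\sharp(\Gamma).
\end{equation}

\smallskip
\emph{Step 1: {\rm(S2)} when $\rho_\nu\ne0$.}
Fix $\eps>0$ and a generic $\nu$-curve $\eta$. From $z$, follow an $\eps$-connector and then $\eta|_{[0,\infty)}$. The resulting ray satisfies $|\Gamma(t)-z-t\rho_\nu|\le\frac12t|\rho_\nu|+C$, with $C$ independent of $z$. The condition on $z$ gives $|z+t\rho_\nu|\ge\frac12(|z|+t|\rho_\nu|)$. So $\Gamma$ avoids $\cD$ when $|z|$ is large, and $\av\nu(z)\le\eps$ by \eqref{eq:escape}.

\smallskip
\emph{Step 2: {\rm(S2)} when $\rho_\nu=0$.}
Generic curves may now return to $\cD$, so we build a curve that stays in a half-space. Fix an integer $N\ge1$. Put $\be=z/|z|$ and $\tau=1/(\lb N^2)$. The continuous map
\[
Z(\eta)=\Big((\eta(\tau)-\eta(0))\cdot\be,\ \frac1\tau\int_0^\tau w(\eta)-w_\nu\Big)\in\R^2
\]
has $\nu$-mean zero. By Carath\'eodory's theorem, $0=\sum_{i=1}^3a_iZ(\eta_i)$ for a convex combination with $\eta_i\in\supp\nu$. Number the curves so that $Z(\eta_1)$ has the largest first coordinate. Let $N_i=\lfloor Na_i\rfloor$ for $i=2,3$, and $N_1=N-N_2-N_3$. Then
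\[
\sum_iN_iZ(\eta_i)=\sum_{i=2,3}(Na_i-N_i)\big(Z(\eta_1)-Z(\eta_i)\big).
\]
Consider the list made of $N_i$ copies of each arc $\eta_i|_{[0,\tau]}$. Its total duration is $1/(\lb N)$. By the last identity, its total displacement in the direction $\be$ is nonnegative, and the mean of $w$ over it is $w_\nu+O(1/N)$.

Repeat the list periodically. The cumulative displacement in the direction $\be$ attains its minimum during the first period. Start at that moment and continue for a time $N/\lb$. This uses at most $N^3+1$ arcs. Join $z$ to the first arc, and each arc to the next, by connectors of total excess at most $1/N$. Their total duration is bounded by some $T_*$ that depends only on $\nu$ and $N$. The resulting curve stays in $\{x\cdot\be\ge|z|-MT_*\}$. Hence, if $|z|>R_0+MT_*$, \eqref{eq:dpp} gives
\[
(\vartheta_\lb-w)(z)\le-w_\nu+C\big(N^{-1}+e^{-N}+\lb T_*\big).
\]
Letting $\lb\to0$ yields $\av\nu(z)\le C/N$ for such $z$, with $C$ independent of $N$.

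\smallskip
\emph{Step 3: {\rm(S3)}.}
Let $\be=\rho_\nu/|\rho_\nu|$ and $\eps>0$. Let $C_0$ bound the lengths of the $\eps$-connectors for $\mu$ and $\nu$. Fix a generic $\nu$-curve $\eta$. The map $t\mapsto\eta(t)\cdot\be$ is proper and onto $\R$. Hence the set
\[
\mathcal Z=\{k\in\Z^d\;|\;|k\cdot\be|\le5C_0\text{ and }\eta+k\text{ meets }\cD\}
\]
has finite diameter, say at most $C_2$.

For $r\ge0$, let $\alpha_r$ be the shortest arc $\eta|_{[0,t]}$ with displacement of the form $r\be+f(r)$, where $f(r)\perp\be$. Then $f(r)=o(r)$. For a $\mu$-arc or $\nu$-arc $\beta$ with displacement $\beta_\parallel\be+\beta_\perp$, where $\beta_\perp\perp\be$, and for $r\ge\max\{0,-\beta_\parallel\}$, consider the vector
\begin{equation}\label{eq:side}
\beta_\perp+f(r)-f(r+\beta_\parallel).
\end{equation}
We claim that these vectors are unbounded. Suppose they are bounded by $C$. The choice $\beta=\alpha_r$ gives $|2f(r)-f(2r)|\le C$. Thus $|f(r)-2^{-i}f(2^ir)|\le C$ for all $i$, and so $|f|\le C$. Then $|\beta_\perp|\le3C$ for every $\mu$-arc, which is impossible because $\mu$ is not confined to $\R\be$. Fix $\beta$ and $r$ for which \eqref{eq:side} has length greater than $C_2+6C_0$.

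Given $\gamma$ as in (S3), we form two curves with the same initial point as $\gamma$.
\begin{itemize}
\item For the first, insert the detour ``connector, $\beta$, connector'' at the start of $\gamma$ if $\beta$ is a $\mu$-arc, and at the end of $\gamma$ otherwise. The detour is closed modulo $\Z^d$. Then append a connector and $\alpha_r$.
\item For the second, append to $\gamma$ a connector and $\alpha_{r+\beta_\parallel}$.
\end{itemize}
Their end points $y_1,y_2\in K_\nu$ satisfy $|(y_1-y_2)\cdot\be|\le4C_0$ and $|y_1-y_2|>C_2+2C_0$. Choose $t$ with $\eta(t)\cdot\be=y_1\cdot\be$, and lead $y_i$ by a connector to a point $\eta(t)+k_i$. Then $|k_i\cdot\be|\le5C_0$ and $|k_1-k_2|>C_2$. So one of the $k_i$ is not in $\mathcal Z$. Continue the corresponding curve along $\eta+k_i$ forever.

Before this last part, the curve stays within a distance of $\gamma$ that does not depend on $\gamma$. The whole ray therefore avoids $\cD$ when $\min|\gamma|$ is large. Its periodic excess is at most $E_\sharp(\gamma)+4\eps$. Now \eqref{eq:escape} and \eqref{eq:EE} give $\av\nu(z)\le E_v(\gamma)+4\eps$.

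\smallskip
\emph{Step 4: {\rm(S4)}.}
It is enough to consider a sequence of curves with $\min|\gamma|\to\infty$ whose marked points $z_q$ converge modulo $\Z^d$ to points $\zeta_q\in K_{\mu_q}$. Fix a small $\delta$ and apply Lemma \ref{lem:loops}. Then fix a curve $\gamma$ far along the sequence. Put $l_q=\sum_{p\le q}\sgn r_p$, so that $l_q\ge0$ and $l_0=l_Q=0$.

For $q=1,\dots,Q$ in turn, go from $z_q+l_{q-1}k_\lb$ to $z_q+l_qk_\lb$ by a translate of $\eta_q^\lb$ and two short joins. Then, if $q<Q$, follow $\gamma|_{[t_q,t_{q+1}]}+l_qk_\lb$. This defines a curve from $z_1$ to $z_Q$, whose end points do not depend on $\lb$.

For small $\lb$ this curve avoids $\cD$. Indeed, each piece of $\gamma$ is either not moved or moved by a distance of order $1/\lb$. By Lemma \ref{lem:loops}(ii), the $q$-th inserted arc stays within a distance independent of $\gamma$ and $\lb$ of the half-line $z_q+[0,\infty)\be$. Since $z_q\cdot\be\ge0$, this half-line lies in $\{|x|\ge|z_q|\}$.

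Apply \eqref{eq:dpp} and let $\lb\to0$. By Lemma \ref{lem:loops}(iii),
\[
(v-w)(z_1)\le\sum_{q<Q}e^{-s_q}E_\sharp(\gamma|_{[t_q,t_{q+1}]})-\sum_{q\le Q}(e^{-s_{q-1}}-e^{-s_q})w_{\mu_q}+e^{-s_Q}(v-w)(z_Q)+CQ\delta .
\]
Summation by parts and \eqref{eq:EE} turn this into $\Phi_h\ge-CQ\delta$. Since $C$ does not depend on $\delta$, (S4) follows.
\end{proof}

\section{Convergence of the discounted solutions}\label{sec:conv}

\begin{prop}\label{prop:suff}
If $v\in\cE$, then $v(x)\le\liminf_{\lb\to0^+}\vartheta_\lb(x)$ for every $x\in\ol\Om$.
\end{prop}

An optimal ray may make many excursions, on many different scales. We estimate each one with an error proportional to its duration, using the following lemma. Its proof is in the Appendix.

\begin{lem}\label{lem:disc}
Let $A,\Theta\ge1$, $\eps,r_*\in(0,1)$, $h=\eps^2r_*^2$, $0<\theta\le\Theta$ and $\beta\ge0$. Let $b:[0,\theta]\to[0,A]$ be Lipschitz and nondecreasing, with $b(0)=0$. Let $G,r$ be measurable on $(0,\theta)$, with $|G|\le A$ and $|r|\in\{0\}\cup[r_*,M]$. Assume that
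\begin{itemize}
\item[(i)] $r(t)<0$ whenever $G(t)>0$;
\item[(ii)] $\int_0^tr\ge-\beta$ for all $t$;
\item[(iii)] $\Phi_h\big((r(t_q)),(b(t_q)),(G(t_q))\big)\ge0$ whenever $t_1\le\dots\le t_Q$, $Q\le2M\Theta/h$, and $(r(t_q))$ is a round trip.
\end{itemize}
Then, with $C$ depending only on $A,M,\Theta$,
\[
\int_0^\theta e^{-t}(db-G\,dt)\ge-C\Big(\eps\theta+\frac\beta{r_*}\Big).
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
Take a sequence $\lb=\lb_j\to0$ that realizes the lower limit. Let $\gamma=\gamma_j$ be an optimal ray from $x$, extended by $x$ to negative times. We rescale time and mostly omit the index $j$:
\[
\eta_t=\gamma(t/\lb+\cdot),\qquad y(t)=\gamma(t/\lb),\qquad b(t)=E_v(\gamma|_{[0,t/\lb]}).
\]
The function $b$ is nondecreasing, and integration by parts gives
\begin{equation}\label{eq:id}
\vartheta_\lb(x)-v(x)=\int_0^\infty e^{-t}\big(db-v(y(t))\,dt\big).
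\end{equation}
In particular, $\int_0^\infty e^{-t}db\le C$.

\smallskip
\emph{Step 1: retained and escaping mass.}
Let $m_j$ be the image of $e^{-t}dt$ under $t\mapsto\eta_t$. A fixed shift changes $m_j$ by $O(\lb)$ in total variation. For each $S>0$,
\begin{equation}\label{eq:small1}
\int E_v(\eta|_{[0,S]})\,dm_j=\int_0^\infty e^{-t}\big(b(t+\lb S)-b(t)\big)dt\to0 .
\end{equation}
The sets $\{|\eta(0)|\le R\}$ of curves are compact. Along a subsequence, $m_j$ converges vaguely to an invariant measure $m$ of mass $\|m\|\le1$. The excess is lower semicontinuous, so $m$ is carried by curves of zero excess. As $v$ is bounded, $m$ has zero mean action. Hence $\int v(\eta(0))\,dm\le0$ by (S1).

Choose $R_j\to\infty$ so slowly that $m_j\{|\eta(0)|\le9R_j\}\to\|m\|$. Then the restrictions of $m_j$ to these sets converge weakly to $m$, and
\begin{equation}\label{eq:annulus}
m_j\{R_j\le|\eta(0)|\le9R_j\}\to0 .
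\end{equation}
Call $t$ \emph{far} if $|y(t)|>9R_j$, and let $m_j^\infty$ be the restriction of $m_j$ to $\{|\eta(0)|>9R_j\}$. By \eqref{eq:annulus}, a fixed shift changes $m_j^\infty$ by $o(1)$ in total variation. Since $v-w$ is bounded, \eqref{eq:EE} and \eqref{eq:small1} give
\begin{equation}\label{eq:small2}
\int E_\sharp(\eta|_{[0,S]})\,dm_j^\infty\to0 .
\end{equation}
Thus, along a subsequence, the projections of $m_j^\infty$ modulo $\Z^d$ converge to an invariant measure $m^\infty$ carried by $\cK$. Put $\bar v(t)=\frac1S\int_0^Sv(\eta_t(s))\,ds$. For each fixed $S$, \eqref{eq:id} now yields
\begin{equation}\label{eq:far}
\vartheta_\lb(x)-v(x)\ge\int_0^\infty e^{-t}db-\int_{\{t\text{ far}\}}e^{-t}\bar v(t)\,dt-o(1).
\end{equation}
If $m^\infty=0$, the proof is finished. We assume $m^\infty\ne0$.

\smallskip
\emph{Step 2: labels.}
Fix $\Theta\ge1$ and $\eps\in(0,1)$. Constants $C$ may depend on $\Theta$, but not on $\eps$ or on the parameters chosen below. By the ergodic decomposition, for $m^\infty$-a.e. $\eta$ there is $\mu\in\cM_\infty$ with $\eta\in\supp\mu$ and
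\[
\Pi_S(\eta):=\Big(\eta(0),\ \frac1S\int_0^Sw(\eta),\ \frac{\eta(S)-\eta(0)}S\Big)\longrightarrow(\eta(0),w_\mu,\rho_\mu)\quad\text{as }S\to\infty .
\]
Choose $r_*\in(0,1)$ so that the curves with $0<|\rho_\mu|<r_*$ have $m^\infty$-measure less than $\eps e^{-\Theta}$. Call $\mu$ \emph{still} if $\rho_\mu=0$, \emph{slow} if $0<|\rho_\mu|<r_*$, and \emph{fast} otherwise. Put $h=\eps^2r_*^2$. Take $\delta\le\eps r_*$ small, depending on $\Theta,\eps,h$ as required below.

For each of the three classes, the triples $(z,w_\mu,\rho_\mu)$ with $z\in K_\mu/\Z^d$ form a totally bounded set. Choose finitely many pairs $(z,\mu)$ in each class whose triples are $\delta/2$-dense in that set. Let $O$ be the open set of curves for which $\Pi_S$ is at distance less than $\delta$ from a chosen triple. Define $O'$ in the same way using only still and fast pairs. Fix $S$ so large that the complements of $O$ and $O'$ have $m^\infty$-measure less than $\delta e^{-\Theta}$ and $\eps e^{-\Theta}$, respectively.

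We label a far time $t\le\Theta$ if $\eta_t\in O$ and $E_v(\eta_t|_{[0,S]})+E_\sharp(\eta_t|_{[0,S]})\le\delta$. Its label is the first suitable pair in a fixed list in which the slow pairs come last. Write $\mu_t$ for the measure of this pair, $\rho_t=\rho_{\mu_t}$, and $z_t\in K_{\mu_t}$ for the lift of its point that lies within $\delta$ of $y(t)$. We call $t$ still, slow or fast according to $\mu_t$. By \eqref{eq:EE}, $v-w$ varies by at most $\delta$ along $\eta_t|_{[0,S]}$. Hence
\begin{equation}\label{eq:label}
|\bar v(t)-\av{\mu_t}(z_t)|\le C\delta,\qquad\Big|\frac{y(t+\lb S)-y(t)}S-\rho_t\Big|\le\delta .
\end{equation}
Let $\cW$ be the set of slow times. Let $\cU$ be the set of unlabelled times $t\le\Theta$ with $|y(t)|>R_j$. By weak convergence and \eqref{eq:small1}--\eqref{eq:small2}, for large $j$ their Lebesgue measures satisfy
\begin{equation}\label{eq:bad}
|\cU|\le\delta,\qquad|\cW|\le\eps .
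\end{equation}

Define $G(t)=\bar v(t)-\eps$ at fast times, and $G(t)=0$ otherwise. We apply (S2)--(S4) to pieces of $\gamma$, adding short joins to and from the points $z_t$. Only finitely many measures occur, and they do not depend on $j$. So, for small $\delta$ and large $j$, \eqref{eq:label} gives the following.
\begin{itemize}
\item[(a)] At still times, $\bar v(t)\le\eps$. If $G(t)>0$, then $z_t\cdot\rho_t<-\frac12|z_t||\rho_t|$.
\item[(b)] Let $s\le t$ be fast, with $|y|>R_j$ on $[s,t]$. If $\mu_s$ is not confined to $\R\rho_t$, then $G(t)\le b(t)-b(s)$.
\item[(c)] Let $t_1\le\dots\le t_Q$ be fast, with $Q\le2M\Theta/h$ and $y\cdot\be>R_j$ on $[t_1,t_Q]$ for a unit vector $\be$. If all $\mu_{t_q}$ are confined to $\R\be$ and $(\rho_{t_q}\cdot\be)$ is a round trip, then
\[
\Phi_h\big((\rho_{t_q}\cdot\be),\ (b(t_q)-b(t_1)),\ (G(t_q))\big)\ge0 .
\]
\end{itemize}
In (c), the errors are at most $CQ\delta+o(1)$, while subtracting $\eps$ in the definition of $G$ increases $\Phi_h$ by at least $\eps(1-e^{-h/M})$. We choose $\delta$ so that this gain dominates.

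Write $J(I)=\int_Ie^{-t}(db-G\,dt)$. By \eqref{eq:far}, \eqref{eq:bad} and (a),
\begin{equation}\label{eq:J}
\vartheta_\lb(x)-v(x)\ge J([0,\Theta])-C\eps-\|v\|_\infty e^{-\Theta}-o(1).
\end{equation}
We will show that $J([0,\Theta])\ge-C\eps$. Since $J\ge0$ on any set where $G\le0$, we only need to consider the components $I$ of $\{t\le\Theta\;|\;|y(t)|>R_j\}$ that contain a fast time. At the left end point of such a component, $|y|=R_j$.

\smallskip
\emph{Step 3: the part where the defect can be avoided.}
Call a fast time $t\in I$ \emph{aligned} if $\mu_s$ is confined to $\R\rho_t$ for every fast $s\in I$ with $s\le t$. A fast measure can only be confined to the line of its own rotation vector. Hence all aligned times have the same line $\R\be$, and a fast time of $I$ that precedes an aligned time is aligned. Let $t^\circ$ be the supremum of the aligned times, or $\inf I$ if there are none. We claim that
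\[
G(t)\le b(t)-b(t^\circ)\qquad\text{for }t\in I,\ t>t^\circ .
\]
This is clear unless $t$ is fast. In that case $t$ is not aligned, so some fast $s\le t$ in $I$ has $\mu_s$ not confined to $\R\rho_t$. If $s\ge t^\circ$, use (b). If $s<t^\circ$, then $s$ is aligned, so $\R\rho_t\ne\R\be$. Then (b) applies to every aligned time, and we let these times tend to $t^\circ$. This proves the claim. With $t^+=\sup I$, it gives
\[
J([t^\circ,t^+])\ge\int_{t^\circ}^{t^+}d\Big(e^{-t}\big(b(t)-b(t^\circ)\big)\Big)\ge0 .
\]

\smallskip
\emph{Step 4: the aligned part.}
Let $t\in I$ with $t<t^\circ$ and $G(t)>0$. By (a), $|y(t)\cdot\be|>4R_j$, and $\rho_t\cdot\be$ has the opposite sign to $y(t)\cdot\be$. It remains to estimate $J$ on those components $I'=(a,a+\theta)$ of
\[
\{t\in I\;|\;t<t^\circ,\ |y(t)\cdot\be|>R_j\}
\]
that contain such a time. Choose the sign of the unit vector $\be$ so that $y\cdot\be>R_j$ on $I'$. Then $y(a)\cdot\be=R_j$ and $\theta\ge\lb R_j/M$.

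On $I'$, put $r(t)=\rho_t\cdot\be$ at fast times and $r(t)=0$ otherwise. For $t\in I'$ and large $j$,
\[
\int_a^t\frac{y(s+\lb S)-y(s)}S\cdot\be\,ds\ge\lb\big(y(t)-y(a)\big)\cdot\be-2\lb MS\ge-\frac{2M^2S}{R_j}\,\theta\ge-\delta\theta .
\]
By \eqref{eq:label}, it follows that $\int_a^tr\ge-\beta$, where
\[
\beta=2\delta\theta+r_*|I'\cap\cW|+M|I'\cap\cU| .
\]
We apply Lemma \ref{lem:disc} on $I'$ to $b-b(a)$, $G$ and $r$. We have just checked (i) and (ii). Condition (iii) follows from (c), because adding $b(t_1)-b(a)\ge0$ to all $b_q$ adds the same amount to $\Phi_h$. Therefore
\[
J(I')\ge-C\Big(\eps|I'|+|I'\cap\cW|+\frac{|I'\cap\cU|}{r_*}\Big).
\]
The intervals $I'$ are disjoint. Summing over them, and using \eqref{eq:bad} and $\delta\le\eps r_*$, we get $J([0,\Theta])\ge-C\eps$. In \eqref{eq:J}, let $j\to\infty$, then $\eps\to0$, and finally $\Theta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
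By Proposition \ref{prop:bound}, the family $\vartheta_\lb$ is precompact for locally uniform convergence as $\lb\to0^+$. Let $v$ be a limit point. If $c_\sharp=0$, then $v$ is bounded, and $v\in\cE$ by Proposition \ref{prop:nec}. If $c_\sharp<0$, then (S2)--(S4) are void, and $\min\{v,w+K\}\in\cE$ for all large $K$. In both cases, Proposition \ref{prop:suff} gives
\[
v\le\sup\cE\le\liminf_{\lb\to0^+}\vartheta_\lb\le v .
\]
Hence $\vartheta_\lb\to\sup\cE$. By Lemma \ref{lem:red}, $u_\lb$ has the same limit, which solves \eqref{eq:crit} by stability.
\end{proof}

\section{Sharpness of the results}\label{sec:ex}

\subsection{Dependence of the limit on the speeds at infinity}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
We use period $2$, which is harmless after scaling. Put
\[
w=1-\cos\pi x_2,\qquad W=\frac{\pi^2}8\sin^2\pi x_2,\qquad\alpha_a=1+(a-1)\cos^2\frac{\pi x_2}2,\qquad V=\zeta(x)(9-x_2^2)^2 .
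\]
Here $\zeta\ge0$ is smooth, equals $1$ on $[-1,0]\times[-3,3]$, and is supported in $(-2,1)\times(-4,4)$. Let
\[
H_0(x,p)=\tfrac12|p-Dw|^2-p_1\cos\pi x_2-W .
\]
Then $\phi_\lb=u_\lb-w$ solves
\begin{equation}\label{eq:ex}
\lb\alpha_a(\phi+w)+\tfrac12|D\phi|^2-\phi_{x_1}\cos\pi x_2-W-V=0 .
\end{equation}
It is the value function with discount rate $\lb\alpha_a$ and running cost $\ell_0+V-\lb\alpha_aw$, where
\[
\ell_0(x,\xi)=\tfrac12|\xi-(\cos\pi x_2,0)|^2+W .
\]
The curves on which $\ell_0$ vanishes run along the \emph{lanes} $x_2\in\Z$, to the right on even lanes and to the left on odd lanes. Since $w$ is a subsolution at level $0$, both critical values are $0$. Dividing the Hamiltonian by $\alpha_a$ changes only the speed on the even lanes. So, for every $a$, there is no Mather measure on the plane, and the projected periodic Mather measures are the mixtures of the uniform measures on the two lanes. This proves (i).

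For $r\ge0$ define
\[
\psi_1(r)=2e^{-r}-2,\qquad\psi_0(r)=\min_{\theta\ge0}e^{-a\theta}\big(1+\psi_1(r+\theta)\big).
\]
Then $\psi_0(0)=\min_{0\le y\le1}y^a(2y-1)$, which is the number in (ii).

\emph{Upper bound.} Since $\int_0^1\sqrt{2W}\,dx_2=1$, one can pass to an adjacent lane in bounded time with $\int\ell_0\le1+\eps$. Starting from $(1,0)$, follow lane $0$ for a time $\theta/\lb$. Pass to lane $1$ and return until $x_1$ equals a large constant. Then pass to lane $3$ and stay there. This curve stays in $\{V=0\}$. As $\lb\to0$ and then $\eps\to0$, its cost tends to $e^{-a\theta}(2e^{-\theta}-1)$. Hence $u_0^a(1,0)\le\psi_0(0)$. Following lane $3$ gives $\phi_\lb(1,3)\le-2$. Equality holds because $-2$ is a subsolution of \eqref{eq:ex}, so $u_0^a(1,3)=0$.

\emph{Lower bound.} The function $\psi_0$ is Lipschitz, with $-1\le\psi_0\le0$ and $|\psi_0-\psi_1|\le1$. Also $\psi_0'\ge a\psi_0$, because $e^{-ar}\psi_0$ is nondecreasing. Put $s=\int_0^{|x_2|}\sqrt{2W}$. Let $\Psi(r,x_2)$ be the piecewise affine function of $s$ with values $\psi_0(r),\psi_1(r),-2$ at $s=0,1,3$, and equal to $-2$ for $s\ge3$. Then
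\[
|\Psi_{x_2}|\le\sqrt{2W},\qquad0\le\Psi+2\le\min\{2,(3-s)^+\}.
\]
The function $\Xi=\alpha_a(\Psi+w)-\Psi_r\cos\pi x_2$ is nonpositive on every lane. Indeed, its values for $|x_2|=0,1,2$ and for $|x_2|\ge3$ are, respectively,
\[
a\psi_0-\psi_0',\qquad0,\qquad a(e^{-r}-2)+e^{-r},\qquad\alpha_a(w-2).
\]
Since $\Xi$ is uniformly Lipschitz in $x_2$, we get $\Xi\le C\sqrt W$. Consider
\[
z(x)=-2+(1-\eps)\min\{1,(1+x_1)^+\}\big(\Psi(\lb x_1^+,x_2)+2\big).
\]
For $\lb a\le1$, we estimate the left side of \eqref{eq:ex} at $z$, almost everywhere.
\begin{itemize}
\item For $x_1>0$, it is at most $C\lb\sqrt W+C\lb^2-\eps W\le C\lb^2/\eps$.
\item For $-1<x_1<0$, it is at most $3(3-s)^+-V\le0$, because $3-s\le\frac{\pi^2}4(3-|x_2|)^2$ when $|x_2|\le3$.
\item For $x_1<-1$, it is nonpositive, because $z=-2$.
\end{itemize}
By comparison, $\phi_\lb\ge z-C\lb/\eps$. Letting $\lb\to0$ and then $\eps\to0$ gives $u_0^a(1,0)\ge\psi_0(0)$.
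\end{proof}

\subsection{Divergence for rapidly decaying defects}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
We may assume that $\omega$ is decreasing and $\sum_{k\ge0}\sqrt{\omega(k)}\le1/24$. Let $w:\R\to[0,1]$ be smooth and $1$-periodic, with $w=0$ on $[-\frac14,\frac14]$ and $w(\frac12)=1$. Let $f\ge0$ be continuous and $1$-periodic, vanishing exactly on $\frac12\Z$, with
\[
f(x)=|x-\tfrac12|\ \text{ on }[\tfrac14,\tfrac34],\qquad f\le\tfrac14\omega(N)\ \text{ on }[-\tfrac1{2N},\tfrac1{2N}]\ \text{ for all integers }N\ge4 .
\]
We will choose integers $0=N_0<N_1=4<N_2<\cdots$. Put $\epsilon(x)=\omega(N_i)$ for $N_{i-1}\le|x|<N_i$, and
\[
V=\epsilon w,\qquad H_0(x,p)=\max\big\{-f(x)(p-w'(x)),\ (p-w'(x))^2-1\big\}.
\]
Then $V$ is continuous and $0\le V(x)\le\omega(|x|)$. The function $\phi_\lb=u_\lb-w$ solves
\[
\lb\phi+\max\{-f\phi',\ (\phi')^2-1\}=(\epsilon-\lb)w .
\]
Apart from the running cost $(\epsilon-\lb)w$, motion with velocity $f$ is free, and motion with velocity $\pm2$ costs at most $1$ per unit length. The constant $-1$ is a subsolution, and one can always move to the nearest integer and rest there. Thus $|\phi_\lb|\le1$.

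First let $\lb=\omega(N_i)$, so that $\epsilon\ge\lb$ on $(-N_i,N_i)$. Let $Y$ be the $\frac1{2N_i}$-neighborhood of $\Z$, on which $f\le\lb/4$. The function
\[
z(x)=\max\Big\{-1,\ -\tfrac14-\big|Y\cap[0,|x|]\big|\Big\}
\]
equals $-1$ for $|x|\ge N_i$ and is a subsolution. Hence $\phi_\lb(0)\ge-\frac14$.

Next, travel from $0$ to $N_i+\frac12$. Use velocity $2$ in neighborhoods of the integers of total length $\frac18$, and within $\sqrt{\omega(k)}$ of each point $k+\frac12$. Use velocity $f$ elsewhere. The time spent in $[k+\frac14,k+\frac34]$ is at most $\omega(k)^{-1/2}$. So the cost of the trip is at most $\frac18+3\sum_k\sqrt{\omega(k)}\le\frac14$. Its duration $T_i$ does not depend on $N_{i+1}$. Resting at the end point, we get for $\lb=\sqrt{\omega(N_{i+1})}$
\[
\phi_\lb(0)\le\tfrac14-(1-\lb)e^{-\lb T_i}.
\]
Choose $N_{i+1}$ so large that the right side is at most $-\frac12$. Since $w(0)=0$, we conclude that $\liminf u_\lb(0)\le-\frac12<-\frac14\le\limsup u_\lb(0)$.
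\end{proof}

\appendix
\section{Proofs of two technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:red}]
By (C2) and (C3), large negative and positive constants are a subsolution and a supersolution of \eqref{eq:main}. The subsolutions between them are equi-Lipschitz. Perron's method, as in \cite[Theorem 2.1]{TZ1}, gives a bounded Lipschitz solution $u_\lb$.

This function also solves the state-constraint problem for the frozen equation
\[
\kappa\lb(z-u_\lb)+H(x,Dz,\lb u_\lb(x))=0 ,
\]
to which Proposition \ref{prop:soner} applies after truncating the velocities. If $z$ is a bounded subsolution of \eqref{eq:main}, then by (C3) $\max\{z,u_\lb\}$ is a subsolution of the frozen equation. Hence $z\le u_\lb$. Using $\min\{z,u_\lb\}$, we see in the same way that bounded Lipschitz supersolutions lie above $u_\lb$. In particular, $u_\lb$ is unique and $u_\lb\ge v_0$.

By \eqref{eq:HF} and (C3), a uniformly bounded family of subsolutions of one of the problems \eqref{eq:main} and \eqref{eq:lin} becomes a family of subsolutions of the other after subtracting constants $o(1)$. The same holds for supersolutions, after adding such constants. If $c_\sharp=0$, we apply this to $\vartheta_\lb$ and obtain $\|u_\lb-\vartheta_\lb\|_\infty\to0$.

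Let $c_\sharp<0$. Take $K$ so large that $\vartheta_\lb\le w+K-2$ on $\cD'=\ol\Om\cap\{|x|\le R_0+1\}$ for small $\lb$. When $\lb$ is small, $w+K$ is a subsolution of both problems in $\Om\setminus\cD$. So $\min\{\vartheta_\lb,w+K\}$ is a uniformly bounded family of subsolutions of \eqref{eq:lin}, and
\[
\min\{\vartheta_\lb,w+K\}\le u_\lb+o(1).
\]
Conversely, let $a_\lb\ge0$ be the least constant with $u_\lb-a_\lb\le w+K-1$ on $\cD'$. Then
\[
z_\lb=\max\big\{v_0,\ \min\{u_\lb-a_\lb,w+K\}\big\}
\]
is a uniformly bounded family of subsolutions of \eqref{eq:main}. Hence $z_\lb\le\vartheta_\lb+o(1)$. If $a_\lb>0$, then $z_\lb\ge w+K-1$ at some point of $\cD'$, which is impossible for small $\lb$. Thus $a_\lb=0$ and $\min\{u_\lb,w+K\}\le\vartheta_\lb+o(1)$. Since $K$ is arbitrarily large and $\vartheta_\lb$ is locally bounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:disc}]
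Put $J(t)=\int_0^te^{-s}(db-G\,ds)$. We first prove that
\begin{equation}\label{eq:weak}
J(\theta)\ge-C\big(\eps^2+\beta/r_*\big).
\end{equation}
Let $T$ be the first minimum point of $J$ on $[0,\theta]$. We may assume $T>0$. Then times with $G>0$ accumulate at $T$ from the left. On $[0,T]$ define
\[
\psi(t)=b(t)+e^t\big(J(T)-J(t)\big).
\]
We have $\psi(0)=J(T)$, $\psi(T)=b(T)$, $-A\le\psi-b\le0$, and
\[
\dot\psi=f:=\psi-b+G .
\]
By (i), $f\le0$ wherever $r=0$.

Let $\Pi^\pm(t)=\int_0^tr^\pm$. For $i\ge1$ define the cells
\begin{align*}
C_i^+&=\{t<T\;|\;r(t)>0,\ (i-1)h<\Pi^+(t)\le ih\},\\
C_i^-&=\{t<T\;|\;r(t)<0,\ \beta+ih<\Pi^-(t)\le\beta+(i+1)h\}.
\end{align*}
Keep only the complete cells, on which $\int|r|=h$. Each has measure at most $h/r_*$. Together they cover $\{t<T\;|\;r(t)\ne0\}$ up to a set of measure at most $(\beta+3h)/r_*$. In each complete cell choose a time $t$ with
\[
\frac h{|r(t)|}f(t)\ge\int_{\rm cell}f .
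\]
List these times as $t_1<\dots<t_m$. Put $\tau_q=h/|r(t_q)|$ and $a_q=b(t_q)-G(t_q)$.

By (ii), $\Pi^+>ih$ on $C_i^-$. So if $C_i^-$ is complete, then $C_i^+$ is complete and precedes it. Hence the partial sums of $\sgn r(t_q)$ are nonnegative. Complete the sequence to a round trip by repeating a time $t_*\in(t_m,T)$ with $G(t_*)>0$; recall that $r(t_*)<0$. The length of this round trip is at most $2\Pi^+(T)/h\le2M\Theta/h$. Define
\[
y_{m+1}=b(T),\qquad y_q=(1-e^{-\tau_q})a_q+e^{-\tau_q}y_{q+1}\quad(1\le q\le m).
\]
Since $b(t_*)-G(t_*)\le b(T)$ and $b$ is nondecreasing, (iii) gives $y_1\ge0$. This also holds if $m=0$.

Put $t_{m+1}=T$. For each $q\le m+1$, at most one cell of each sign has points both in $[0,t_q)$ and in $[t_q,T]$. The choice of the times therefore gives
\[
\psi(t_q)-\psi(0)\le\int_{[0,t_q]\cap\{r\ne0\}}f\le\sum_{p<q}\tau_p\big(\psi(t_p)-a_p\big)+C\,\frac{\beta+h}{r_*}.
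\]
On the other hand, $\tau_p\le1$ and $\sum_p\tau_p^2\le2M\Theta h/r_*^2=2M\Theta\eps^2$. Hence
\[
y_q-y_1=\sum_{p<q}(e^{\tau_p}-1)(y_p-a_p)\ge\sum_{p<q}\tau_p(y_p-a_p)-C\eps^2 .
\]
Take the first $q$ with $y_q\le\psi(t_q)$; it exists because $y_{m+1}=\psi(T)$. For $p<q$ we have $\psi(t_p)<y_p$. The last two inequalities then give
\[
J(\theta)\ge\psi(0)\ge y_1-C\big(\eps^2+\beta/r_*\big),
\]
which proves \eqref{eq:weak}.

If $\theta\ge\eps$, the lemma follows. If $\theta<\eps$, stretch $[0,\theta]$ linearly onto $[0,\eps]$, keeping the values of $b$, $G$ and $r$. Conditions (i) and (iii) are unchanged, and (ii) holds with $\beta\eps/\theta$ in place of $\beta$. Apply \eqref{eq:weak} and multiply by $\theta/\eps$ to obtain
\[
\int_0^\theta e^{-\eps t/\theta}\Big(\frac\theta\eps\,db-G\,dt\Big)\ge-C\Big(\eps\theta+\frac\beta{r_*}\Big).
\]
The left side is at most $J(\theta)+A\eps\theta$, which completes the proof.
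\end{proof}

\end{document}
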